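\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\T}{\mathbb T^3}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\lt}{\lambda_2}
\newcommand{\vt}{\vartheta}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}\par\nopagebreak\smallskip}
\newcommand{\rem}[1]{\medskip\noindent{\bf Remark #1}\ }
\newcommand{\pf}{\noindent{\bf Proof.}\ }

\title{Optimal estimates by the second eigenvalue of the deformation tensor and singularities with decreasing enstrophy for the 3D Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
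Chae estimated the $L^2$ norm of vorticity of a 3D Euler flow, from above and from below, by the second eigenvalue $\lt$ of the deformation tensor. We improve both estimates and prove that all the resulting constants are optimal. We then show that $\lt$ does not control the regularity of classical solutions. For some $\alpha>0$ we construct a $C^{1,\alpha}$ solution on the periodic box, without force, which blows up in finite time although $\lt<0$ at every point and at every time. Its enstrophy decreases strictly up to the singular time. Thus the time integral of $\|\lt^+\|_{L^\infty}$, which gives a regularity criterion for the Navier--Stokes equations, does not give one for the Euler equations in H\"older spaces.
\end{abstract}

\section{Introduction}

We study the motion of an ideal incompressible fluid in the box $\T=(\R/2\pi\mathbb Z)^3$,
\begin{equation}\label{euler}
\frac{\partial v}{\partial t}+(v\cdot\nabla)v=-\nabla p,\qquad \operatorname{div}v=0,\qquad v(x,0)=v_0(x).
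\end{equation}
We write $\om=\curl v$ for the vorticity, $S=\frac12(\nabla v+\nabla v^T)$ for the deformation tensor, and $\lambda_1\ge\lt\ge\lambda_3$ for the eigenvalues of $S$. We put $\lt^+=\max\{\lt,0\}$ and $\lt^-=\min\{\lt,0\}$. By a classical solution we mean one in $C([0,T);C^{1,\alpha}(\T))$ for some $\alpha\in(0,1)$. This includes the solutions in $H^m$, $m>5/2$. Data in $C^{1,\alpha}$ have a unique local solution, and it continues as long as $\int_0^t\|\om\|_{L^\infty}ds$ is finite (\cite{bkm,chemin}).

Chae (\cite[Theorem 2.2]{chae}) proved for solutions in $H^m$ that
\begin{equation}\label{chae}
\int_0^t\Big(\frac12\inf_x\lt^+-\sup_x|\lt^-|\Big)ds\le\log\frac{\|\om(t)\|_{L^2}}{\|\om_0\|_{L^2}}\le\int_0^t\Big(\sup_x\lt^+-\frac12\inf_x|\lt^-|\Big)ds .
\end{equation}
In particular the enstrophy $\|\om\|_{L^2}^2$ stays bounded on $[0,T)$ if
\begin{equation}\label{crit}
\int_0^T\|\lt^+(t)\|_{L^\infty}\,dt<\infty .
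\end{equation}
For the Navier--Stokes equations bounded enstrophy implies smoothness, and Neustupa--Penel (\cite{np}) and Miller (\cite{miller}) obtained regularity under the conditions $\lt^+\in L^r_tL^q_x$, $2/r+3/q=2$, $q>3/2$. For the Euler equations we know of no improvement of (\ref{chae}), and two questions remain. What are the best constants in (\ref{chae})? Does (\ref{crit}) exclude a singularity?

Singular solutions of (\ref{euler}) are now known. The first ones in $C^{1,\alpha}(\R^3)$ are due to Elgindi (\cite{elg}). C\'ordoba, Mart\'inez-Zoroa and Zheng (\cite{cmz}) gave another construction, from infinitely many separated layers of vorticity. For the range $\alpha<1/3$ see \cite{shk,chen,swzz}, and for a recent multiscale construction see \cite{bc}. Blow-up from smooth data was obtained by OpenAI (see the exposition \cite{zheng}) and on $\T$ in \cite{abc}. As far as we know, none of these solutions has been shown to satisfy (\ref{crit}). In \cite{elg,cmz} the deformation tensor at the singular point is a positive multiple of $\operatorname{diag}(1,1,-2)$, so the singularity is driven by $\lt^+$.

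In Section 2 we replace $\frac12$ by $\frac23$ in (\ref{chae}) and show that no constant can be improved further. The inequality is elementary. Its optimality requires smooth fields whose second eigenvalue has one strict sign everywhere, and we have not found even the existence of such fields in the literature. In Section 3 we answer the second question negatively for classical solutions: there is a finite time singularity for which the integral in (\ref{crit}) is zero. The H\"older exponent of this solution is small, and we do not decide whether (\ref{crit}) can hold at a singularity of a solution in $H^m$, $m>5/2$.

The use of many weak vorticity layers at separated scales, whose strains add up at the origin, comes from \cite{cmz}, and the dominance of strain over vorticity for small $\alpha$ goes back to \cite{elg}. What we add is that the layers can be designed to produce a prescribed history of the strain, which we choose to be rotating. The design rests on a duality argument, in the spirit of the Runge approximation used for boundary control in \cite{gh}. The oscillations in Section 2 are those of convex integration (\cite{gro}); laminates with the eigenvalues $(1,1,-2)$ also occur in the theory of nematic elastomers (\cite{add}).

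\section{Optimal estimates for the $L^2$ norm of vorticity}

We use the convention $(\nabla v)_{ij}=\partial_jv_i$. For a matrix, $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ the operator norm. We write $a\odot b=\frac12(a\otimes b+b\otimes a)$, and $\mathrm{Sym}_0$ for the space of symmetric trace-free matrices. By the min-max principle, $|\lt(M)-\lt(M')|\le|M-M'|$.

\begin{theorem}\label{thA}
Every classical solution of (\ref{euler}) with $\om_0\ne0$ satisfies
\begin{equation}\label{sharp}
\int_0^t\Big(\frac23\inf_x\lt^+-\sup_x|\lt^-|\Big)ds\le\log\frac{\|\om(t)\|_{L^2}}{\|\om_0\|_{L^2}}\le\int_0^t\Big(\sup_x\lt^+-\frac23\inf_x|\lt^-|\Big)ds .
\end{equation}
All four coefficients are optimal, even for $C^\infty$ solutions. More precisely, for each $\mu\neq0$, the supremum of $\frac d{dt}\log\|\om\|_{L^2}\big|_{t=0}$ over smooth solenoidal data with $\sup_x\lt=\mu$ equals $\mu$ if $\mu>0$, and $\frac23\mu$ if $\mu<0$. The infimum over such data with $\inf_x\lt=\mu$ equals $\frac23\mu$ if $\mu>0$, and $\mu$ if $\mu<0$.
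\end{theorem}

\rem{2.1} The theorem includes the fact that the classes of fields with $\lt>0$ everywhere, or $\lt<0$ everywhere, introduced in \cite[Section 3]{chae}, are not empty.

\medskip
We prepare two lemmas.

\begin{lemma}\label{osc}
Let $a(x,\theta)$ be a smooth vector field on $\T\times(\R/2\pi\mathbb Z)$ with zero mean in $\theta$. Let $\phi$ be a smooth function with values in $\R/2\pi\mathbb Z$, defined near the $x$-support of $a$, such that $\xi=\nabla\phi\ne0$ and $a\cdot\xi=0$. Then there are smooth solenoidal fields $w_k$, $k\in\mathbb N$, supported in the $x$-support of $a$, with
$$\nabla w_k=a(x,k\phi(x))\otimes\xi+O(1/k)$$
uniformly. If $\phi$ is odd and $a$ is even in $x$ and in $\theta$, then $w_k$ is odd.
\end{lemma}
\pf With $\partial_\theta^{-1}$ the primitive of zero mean, take
$$w_k=-k^{-2}\curl\big[|\xi|^{-2}\,\xi\times(\partial_\theta^{-2}a)(x,k\phi(x))\big].$$
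Then $w_k-k^{-1}(\partial_\theta^{-1}a)(x,k\phi)$ is $k^{-2}$ times a fixed smooth function of $(x,k\phi)$. $\square$

\medskip
The next lemma raises $\lt$ at every point, not only on average, where the flow is close to a plane one.

\begin{lemma}\label{raise}
Given $\delta>0$, there are $\delta_0,c_0>0$ with the following property. Let $u$ be a smooth solenoidal field with deformation tensor $S$, and let $0\le\chi\le1$ be smooth, with $S\ne0$ and $|\lt(S)|\le\delta_0|S|$ on its support. Then for each $\eta>0$ there is a smooth solenoidal field $u'$ whose deformation tensor satisfies
$$\lt(S')\ge\lt(S)+c_0\chi^2|S|-\eta,\qquad |S'-S|\le\delta\chi|S|+\eta\qquad\text{on }\T.$$
If $u$ is odd and $\chi$ is even, then $u'$ is odd.
\end{lemma}
\pf The function $\lt$ is smooth near the compact set $\mathcal Z=\{Z\in\mathrm{Sym}_0:|Z|=1,\ \lt(Z)=0\}$. Let $Z\in\mathcal Z$ have orthonormal eigenvectors $f_1,f_2,f_3$ with eigenvalues $\mu,0,-\mu$, and put $\xi=f_1+f_2$. On $\xi^\perp$ the linear form $a\mapsto D\lt(Z)[a\odot\xi]=a\cdot f_2$ is nonzero, its kernel is $\R f_3$, and
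$$\lt(Z+tf_3\odot\xi)=\frac{t^2}{4\mu}+O(t^3).$$
The nonvanishing of the form, and the positivity of the second derivative along its kernel, persist when $Z$ and the direction of $\xi$ are slightly changed. Hence we find $\xi\in\mathbb Z^3\setminus\{0\}$, a neighborhood $U$ of $Z$ in $\mathrm{Sym}_0$, and bounded smooth maps $a,b:U\to\xi^\perp$, such that at each $M\in U$
$$D\lt[a\odot\xi]=0,\qquad D^2\lt[a\odot\xi,a\odot\xi]=4,\qquad D\lt[b\odot\xi]=1 .$$
Since $2\cos^2\theta-\cos2\theta=1$, after shrinking $U$ we have, uniformly in $M$ and $\theta$,
\begin{equation}\label{loop}
\lt\big(M+(t\cos\theta\,a(M)-t^2\cos2\theta\,b(M))\odot\xi\big)=\lt(M)+t^2+O(t^3).
\end{equation}

Cover $\mathcal Z$ by finitely many such sets $U_i$, and take $\varphi_i\in C_c^\infty(U_i)$ with $\sum\varphi_i^2=1$ near $\mathcal Z$. Choose $\delta_0$ so that this identity holds at $S/|S|$ on the support of $\chi$. Starting from $S_0=S$, apply Lemma \ref{osc} once for each $i$, with the phase $\xi_i\cdot x$ and the amplitude
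$$|S|\big(t_i\cos\theta\,a_i(M)-t_i^2\cos2\theta\,b_i(M)\big),\qquad t_i=t_0\chi\varphi_i(S/|S|),\quad M=S_{i-1}/|S| ,$$
and call the resulting deformation tensor $S_i$. Up to errors that are arbitrarily small for large frequencies, $|S_i-S|\le Ct_0\chi|S|$. So if $t_0$ is small, independently of $u$ and $\chi$, then $M\in U_i$ on the support of $t_i$, and by (\ref{loop}) the $i$th step raises $\lt$ by at least $\frac12t_i^2|S|$, up to such an error. Summing, we get the lemma with $c_0=t_0^2/2$. The parity follows from Lemma \ref{osc}. $\square$

\medskip
\noindent{\bf Proof of Theorem \ref{thA}}

\step{(i) The inequalities:}
The Cauchy formula for the vorticity gives $\frac d{dt}\|\om\|_{L^2}^2=2\int\om\cdot S\om\,dx$. For periodic solenoidal $C^1$ fields we have $\|\om\|_{L^2}^2=2\|S\|_{L^2}^2$ and $\int\det\nabla v\,dx=0$. Since $\det\nabla v=\det S+\frac14\om\cdot S\om$, we get Betchov's identity $\int\om\cdot S\om\,dx=-4\int\det S\,dx$ (\cite{bet}). As $S$ is trace-free, $\lambda_1\lambda_3=\lt^2-\frac12|S|^2$. Therefore
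\begin{equation}\label{rate}
\frac d{dt}\log\|\om\|_{L^2}=\Theta(v):=\frac{\int\lt\,(|S|^2-2\lt^2)\,dx}{\int|S|^2\,dx}.
\end{equation}
The ordering of the eigenvalues gives $\lt^2\le|S|^2/6$, so $\frac23|S|^2\le|S|^2-2\lt^2\le|S|^2$. This proves (\ref{sharp}).

Both $\Theta$ and $\lt$ are odd and homogeneous of degree one in the field. For the optimality it thus suffices to find smooth fields with $\inf\lt\ge1-O(\e)$ and $\Theta=\frac23+O(\e)$, and smooth fields with $\sup\lt=1+O(\e)$ and $\Theta\ge1-O(\e)$.

\step{(ii) The coefficient $2/3$:}
Let $h$ be a smooth periodic function of zero mean, with $|h|\le1$ and with $|h|=1$ outside finitely many intervals of total length $\e$. Start from the field $2(\partial^{-1}h)(x_3)e_1$, and apply Lemma \ref{osc} with $\phi=x_2$ and $a=2h(\theta)(e_1-h(x_3)e_3)$. Up to $O(1/k)$, the resulting deformation tensor has zero diagonal and
$$S_{12}=h(kx_2),\qquad S_{13}=h(x_3),\qquad S_{23}=-h(kx_2)h(x_3).$$
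Where $|h(kx_2)|=|h(x_3)|=1$, this matrix has the characteristic polynomial $(\lambda-1)^2(\lambda+2)$. Fix $k$ large. Then $|S|\le3$, and there are finitely many disjoint closed balls $B_i$, covering $\T$ up to measure $O(\e)$, on which $|S-S_i|\le\e$ for constant matrices $S_i$ with the eigenvalues $1,1,-2$. Let $\xi_i$ be a unit eigenvector of $S_i$ for $-2$.

Take a diffeomorphism $\Psi$ of $\T$ which on each $B_i$ is a rotation about the center sending $\xi_i$ to $e_3$. It is obtained by letting the angle of rotation decrease to zero in disjoint shells around the balls. Put $\phi=\Psi_3$. Then $\nabla\phi\ne0$ everywhere, and $\nabla\phi=\xi_i$ on $B_i$. The first two columns of $(\nabla\Psi)^{-1}$ yield a smooth orthonormal frame $f_1,f_2$ of $(\nabla\phi)^\perp$. Let $0\le\chi\le1$ equal $1$ outside the balls and vanish on the concentric balls $B_i'$ with radii reduced by the factor $1-\e$. Apply Lemma \ref{osc} with
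$$a=L\chi\,|\nabla\phi|^{-1}(\cos\theta f_1+\sin\theta f_2)$$
and a large frequency. In $B_i$ the term $a\odot\xi_i$ does not change the quadratic form of $S$ on $\xi_i^\perp$, so the new field has $\lt\ge1-2\e$ there, by min-max. Since $\lt(a\odot\nabla\phi)=0$, it has $|\lt|\le4$ everywhere, and $|S|\ge L/3-4$ where $\chi\ge1/2$.

Now apply Lemma \ref{raise}, with $\delta=1$, $\eta=\e$ and a cutoff which equals $1$ where $\chi=1$ and is supported in $\{\chi>1/2\}$. We choose $L$ with $\min\{\delta_0,c_0\}(L/3-4)\ge5$, so $L$ is an absolute constant. The final field has $\lt\ge1-3\e$ and $|S|\le C$ on $\T$, and $|S-S_i|\le3\e$ on $B_i'$. By (\ref{rate}), $\Theta=\frac{6-2}{6}+O(\e)$.

\step{(iii) The coefficient $1$:}
Take a smooth field with $\sup\lt=\lt(x_0)=1$, and let $f_1,f_2,f_3$ be the ordered orthonormal eigenvectors of $S(x_0)$. Then $\lt(S(x_0)+tf_1\odot f_3)=1$ for all $t\in\R$. Let $B$ be a small ball about $x_0$ on which $|S-S(x_0)|\le\e$. Apply Lemma \ref{osc} with $\phi=f_3\cdot x$, $a=L\chi\cos\theta f_1$, $0\ne\chi\in C_c^\infty(B)$, and a large frequency. The new field is unchanged outside $B$ and has $|\lt-1|\le2\e$ in $B$. As $L\to\infty$ we have $\int_B|S|^2dx\to\infty$, so (\ref{rate}) gives $\Theta\ge1-3\e$ for large $L$. $\square$

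\section{Singularities in the admissible classes}

We consider the H\"older versions of the admissible classes of \cite{chae},
$$\mathcal A_\pm^\alpha=\{f\in C^{1,\alpha}(\T):\ \operatorname{div}f=0,\ \pm\lt(f)>0\text{ on }\T\}.$$
By Theorem \ref{thA}, a solution loses enstrophy as long as it stays in $\mathcal A_-^\alpha$. It may nevertheless blow up without leaving this class.

\begin{theorem}\label{thB}
Let $\delta>0$ and a sign $\pm$ be given. There exist $\alpha\in(0,1)$, $T,c,C\in(0,\infty)$ and a solution $v\in C([0,T);C^{1,\alpha}(\T))$ of (\ref{euler}), with $v_0$ smooth outside the origin, such that:

\noindent(a) $c\le\pm\lt\le\delta|S|$ on $\T\times[0,T)$. In particular $v(t)\in\mathcal A_\pm^\alpha$ for all $t<T$.

\noindent(b) $\|\om(t)\|_{L^2}$ is bounded on $[0,T)$, and is strictly decreasing for the sign $-$.

\noindent(c) For all $t<T$,
$$\frac c{T-t}\le\|\om(t)\|_{L^\infty}\le\frac C{T-t},$$
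and $\|\om(t)\|_{L^q}\to\infty$ as $t\to T$ for all sufficiently large finite $q$.
\end{theorem}

\rem{3.1} For the sign $-$ we have $\lt^+\equiv0$. So no condition on the size of $\lt^+$, in any norm, is a continuation criterion for classical solutions. By the upper bound in (a), the ratio $|\lt|/|S|$ can also be kept as small as we please.

\rem{3.2} The mechanism is as follows. At the origin the deformation tensor is close to $(T-t)^{-1}$ times a fixed matrix, which is rotated about its most contracting axis through an angle proportional to $\log(T-t)$. At each instant only one principal direction is stretched if $\lt<0$. Averaged over the rotation, however, the whole horizontal plane is stretched, and horizontal vortex rings are amplified.

\medskip
For smooth solutions we deduce that (\ref{sharp}) has no analogue in $L^q$ for large $q$, even if the constants may depend on a H\"older norm of the data.

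\begin{cor}
There are $\alpha>0$, $q<\infty$ and $C^\infty$ solutions $v^j$ of (\ref{euler}) on intervals $[0,T_j]$ of bounded length, with $\lt<0$ everywhere, such that $\sup_j\|v^j(0)\|_{C^{1,\alpha}}<\infty$ and $\|\om^j(T_j)\|_{L^q}\to\infty$.
\end{cor}
\pf Let $v$ be given by Theorem \ref{thB} with the sign $-$, let $T_j\uparrow T$, and let $\tilde v$ be the solution whose datum is a mollification of $v_0$. As long as $t\le T_j$ and $\|\nabla(\tilde v-v)\|_{L^\infty}\le1$, it stays smooth and bounded in $C^{1,\alpha}$ independently of the mollification (\cite{bkm,chemin}). The energy estimate makes $\tilde v-v$ small in $L^2$, hence in $C^1$ by interpolation. So for a fine enough mollification $\tilde v$ exists on $[0,T_j]$ and is as close to $v$ in $C^1$ as we wish. $\square$

\medskip
\noindent{\bf Proof of Theorem \ref{thB}} We divide the proof into seven steps. All velocities will be odd under $x\mapsto-x$, and all vorticities even. We write $B(r)$ for the ball of radius $r$ about the origin. Let $\mathcal C$ be the set of trace-free matrices whose symmetric part satisfies $0<\pm\lt<\delta|S|$. It is an open cone, invariant under conjugation by rotations.

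\step{(i) The background:}
We construct a smooth odd solenoidal field $\bar v$, and $r_*\in(0,1/4)$, such that
\begin{equation}\label{bg}
\nabla\bar v\in\mathcal C\ \text{ on }\T,\qquad \bar v=Dx\ \text{ on }B(4r_*),
\end{equation}
where $D\in\mathrm{Sym}_0$ has eigenvalues $d_1>d_2>d_3=-20$.

The field $(\sin x_3,\frac12\sin2x_3,0)$ has $\lt=0$ and $S\ne0$ everywhere. Apply Lemma \ref{raise} to it with $\chi=1$ and small parameters, and multiply by the sign $\pm$. We get an odd field $u$ with $\nabla u\in\mathcal C$ whose deformation tensor has distinct eigenvalues. Near the origin $u=Dx+w\times x+\curl\Psi$, with $D$ symmetric, $w$ constant, and $\Psi=O(|x|^4)$ smooth and even. Subtract $\curl(\chi(x/r)\Psi)$, where $\chi$ is a radial cutoff equal to $1$ near $0$; this term is $O(r^2)$ in $C^1$. In the ball where the field is now linear, subtract the solenoidal field $\beta(|x|)\,w\times x$, where $\beta$ is a cutoff equal to $1$ near $0$ with $\sup|r\beta'(r)|$ small. Its deformation tensor is small. A multiplication by a positive constant now gives (\ref{bg}).

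From now on we use orthonormal coordinates in which $D=\operatorname{diag}(d_1,d_2,d_3)$, and we call $e_3^\perp$ horizontal.

\step{(ii) Histories of the strain:}
Let $Jx=e_3\times x$. For $\vt\in\R/2\pi\mathbb Z$ and $\s>0$ put
$$M_\vt(\s)=\s^{-1}e^{(\vt+30\log\s)J}\,D\,e^{-(\vt+30\log\s)J}.$$
In steps (ii) and (iii), $s\ge0$ is a backward time and $\s=1+s$, $\s'=1+s'$. Let $\mathcal H$ be the set of pairs $h=(\vt,F)$, where $F$ solves
$$\frac{dF}{ds}=-AF\ \text{ on }[0,\infty),\qquad F(0)=I,$$
for some measurable trace-free matrix $A(s)$ with $|A(s)-M_\vt(\s)|\le\e/\s$. Note that $\det F=1$. With locally uniform convergence of $F$, the set $\mathcal H$ is a compact metric space, by the Arzel\`a--Ascoli theorem and weak-$*$ compactness of the $A$'s. We fix $\e\in(0,1)$ so small that the next lemma holds and that all trace-free matrices within $2\e$ of $D$ lie in $\mathcal C$.

\begin{lemma}\label{frames}
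If $\e$ is small, there is a continuous map $h\mapsto O_h\in SO(3)$ such that $G=G_h=FO_h$ satisfies
\begin{equation}\label{G1}
\|G(s')G(s)^{-1}\|\le C(\s/\s')^{11},\qquad |G(s)e|\le C\s^{-9}|e|
\end{equation}
for $s'\le s$ and horizontal $e$, uniformly in $h$. Moreover, with $\nu=G^{-T}e_3$, the function $|Ge|/|\nu|^2$ increases strictly to infinity for each horizontal $e\neq0$.
\end{lemma}
\pf Put $\ell=\log\s$ and $x(\ell)=e^{-(\vt+30\ell)J}F(s)y$. Then $dx/d\ell=-(D+30J+O(\e))x$. The matrix $D+30J$ acts on $e_3$ by $-20$, and on the horizontal plane by
$$10I+\begin{pmatrix}\kappa&-30\\30&-\kappa\end{pmatrix},\qquad \kappa=10-d_2\in(0,30).$$
The last matrix has nonzero imaginary eigenvalues, so it is skew for some Euclidean norm $|\cdot|_*$ on the plane. With $x_h$ the horizontal part of $x$,
$$\frac d{d\ell}|x_h|_*=-10|x_h|_*+O(\e|x|),\qquad \frac{dx_3}{d\ell}=20x_3+O(\e|x|).$$
So the logarithmic derivative of $(|x_h|_*^2+x_3^2)^{1/2}$ is at least $-11$, which gives the first bound.

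The ratio $|x_3|/|x_h|_*$ increases whenever it is near $\sqrt\e$. Hence a solution which is horizontal at $\ell_0$ satisfies $|x_3|\le\sqrt\e|x_h|_*$ for $\ell\le\ell_0$. Letting $\ell_0\to\infty$ along a subsequence, we obtain a plane $\Pi_h$ of vectors $y$ for which this holds for all $\ell$. For these vectors $|F(s)y|\le C\s^{-9}|y|$. Since $\det F=1$, no other vector has $F(s)y\to0$. So $\Pi_h$ is unique, and by the uniformity of the bound it depends continuously on $h$. Let $O_h$ be the rotation of least angle taking $e_3^\perp$ to $\Pi_h$. This gives the second bound.

The vector $\nu$ is normal to $F\Pi_h$, so its direction $\hat\nu$ is within $O(\sqrt\e)$ of $\pm e_3$. Also $d\nu/ds=A^T\nu$. With $\hat e=Ge/|Ge|$ we get
$$\s\frac d{ds}\log\frac{|Ge|}{|\nu|^2}=-\s\,\hat e\cdot A\hat e-2\s\,\hat\nu\cdot A\hat\nu\ge-d_1-2d_3-C\sqrt\e=d_2-d_3-C\sqrt\e>0.\quad\square$$

Since $\det G=1$, $\nu=Ge_1\times Ge_2$ and $Gz\cdot\nu=z_3$, we deduce
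\begin{equation}\label{G2}
\|G^{-1}\|\le C\s^{11},\qquad\|G\|\le C\s^{22},\qquad|\nu|\le C\s^{-18},\qquad|Gz|\ge C^{-1}\s^{18}|z_3| .
\end{equation}
By (\ref{G1}) the two smaller singular values of $G$ are at most $C\s^{-9}$. So $G$ maps any ball $B$ of radius $r$ into a cylinder of radius $Cr\s^{-9}$. Integrating $|x|^{-2}$ first along the axis of this cylinder, we find
\begin{equation}\label{G3}
\int_B|Gz|^{-2}\,dz\le Cr\s^{-9}.
\end{equation}

\step{(iii) Designing one layer:}
Let $\mathcal D$ be the space of real odd functions $\psi\in C_c^\infty(\{y\in\R^3:y_3\ne0\})$. For $\psi\in\mathcal D$ the field $\Omega=\nabla\psi\times e_3$ is even, horizontal and solenoidal. Transported by $G=G_h$, it becomes
$$G\Omega(G^{-1}x)=\curl(\tilde\psi\nu),\qquad\tilde\psi=\psi\circ G^{-1}.$$
The velocity in $\R^3$ with this vorticity is $\tilde\psi\nu-\nabla\Delta^{-1}(\nu\cdot\nabla\tilde\psi)$. Writing $\psi=\int e^{ik\cdot y}\hat\psi(k)\,dk$, we find that its gradient at the origin is
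\begin{equation}\label{resp}
\mathcal R_h\psi(s)=-i\int\frac{(\xi\otimes\xi)(\xi\cdot\nu)}{\xi\cdot\xi}\,\hat\psi(k)\,dk\in\mathrm{Sym}_0,\qquad\xi=G(s)^{-T}k .
\end{equation}
By (\ref{G2}) the fraction is bounded by $C\s^{-7}|k|$. So $\s^{3/2}\mathcal R_h\psi$ belongs to the space $C_0$ of continuous maps $[0,\infty)\to\mathrm{Sym}_0$ vanishing at infinity, and it depends continuously on $h$ in the sup norm.

\begin{lemma}\label{dense}
For each $h\in\mathcal H$, the set $\{\s^{3/2}\mathcal R_h\psi:\psi\in\mathcal D\}$ is dense in $C_0$.
\end{lemma}
\pf Otherwise there are a finite positive measure $\mu\ne0$ on $[0,\infty)$ and a Borel map $m(s)\in\mathrm{Sym}_0$ with $|m|=1$ such that $\int Q\hat\psi\,dk=0$ for all $\psi\in\mathcal D$, where
$$Q(k)=\int\s^{3/2}\,\frac{(\xi\cdot m\xi)(\xi\cdot\nu)}{\xi\cdot\xi}\,d\mu(s).$$
The function $Q$ is continuous and odd, and $|Q|\le C|k|$. The tempered distribution $\psi\mapsto\int Q\hat\psi\,dk$ also vanishes on even functions, so it is supported in $\{y_3=0\}$. Having finite order, it is annihilated by a power of $y_3$. Thus $Q$ is a polynomial on each vertical line.

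Fix a horizontal $k'\ne0$, and put $k=k'+\zeta e_3$ and $\xi'=G^{-T}k'$. Then $\xi=\xi'+\zeta\nu$, and
$$\xi\cdot\xi=|\nu|^2(\zeta-z)(\zeta-\bar z),\qquad z(s)=\frac{-\nu\cdot\xi'+i|\nu\times\xi'|}{|\nu|^2}.$$
Since $\nu\times\xi'=G(e_3\times k')$, Lemma \ref{frames} shows that $\operatorname{Im}z$ is positive and increases strictly to infinity. So $z$ is injective, its image $\gamma$ is closed and has zero area, and $\mathbb C\setminus(\gamma\cup\bar\gamma)$ is connected and contains $\R$.

We now let $\zeta$ be complex, with the dot product bilinear. If $|\zeta|\le\frac12|z|=\frac12|\xi'|/|\nu|$, the integrand of $Q$ is at most $C\s^{3/2}|\xi'||\nu|\le C$. For bounded $\zeta$ this applies to all large $s$. Hence $Q$ extends holomorphically to $\mathbb C\setminus(\gamma\cup\bar\gamma)$, where it must still be a polynomial. The only pole of the integrand in the upper half plane is $z(s)$, with residue
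$$\varrho(s)=\tfrac12\s^{3/2}\,\xi\cdot m\xi\,\big|_{\zeta=z(s)} .$$
On any disc in the upper half plane, $Q$ therefore equals almost everywhere a holomorphic function plus $\int_{[0,s_1]}\varrho(s)(\zeta-z(s))^{-1}d\mu(s)$, for all large $s_1$. Applying $\partial/\partial\bar\zeta$ in the sense of distributions, we see that the image of $\varrho\mu$ under $z$ vanishes. As $z$ is injective, $\varrho=0$ $\mu$-almost everywhere.

At $\zeta=z$ the vector $\xi$ is a positive multiple of $f+i\hat\nu$, where $f$ is the direction of the projection of $\xi'$ on $\nu^\perp$. Let $k'$ run through a countable dense set. We conclude that, for $\mu$-almost every $s$,
$$f\cdot mf=\hat\nu\cdot m\hat\nu,\qquad f\cdot m\hat\nu=0\qquad\text{for all unit }f\perp\nu .$$
Then $m$ is a multiple of the identity. This is impossible, since $m$ is trace-free and $|m|=1$. $\square$

\medskip
We apply the lemma to $g_\vt(s)=-M_\vt'(1+s)$, which satisfies $20\s^{-2}\le|g_\vt|\le C\s^{-2}$. For each $h=(\vt,F)$ there is $\psi\in\mathcal D$ with $\sup_s\s^{3/2}|\mathcal R_h\psi-g_\vt|<\e/4$, and the same $\psi$ serves in a neighborhood of $h$. A finite partition of unity on $\mathcal H$ gives a continuous map $h\mapsto\psi_h$ into a finite dimensional subspace of $\mathcal D$, with
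\begin{equation}\label{design}
|\mathcal R_h\psi_h(s)-g_\vt(s)|\le\tfrac14\e\,\s^{-3/2}\qquad(h\in\mathcal H,\ s\ge0).
\end{equation}
The fields $\Omega_h=\nabla\psi_h\times e_3$ are bounded in every $C^m$. For a suitable $R\ge2$ they are all supported in $\Sigma_1$, where
$$\Sigma_j=\{y:\ |y|\le jR,\ |y_3|\ge1/(jR)\},\qquad j=1,2,3 .$$

\step{(iv) The sequence of layers:}
Put $b=1/(4R)$ and $\rho=1/(32R^2)$. The last parameter is a large integer $N$. Until step (vii), constants $C$ may depend on all previous choices, but not on $N$, $n$ or $t$. Set $T=1/N$, $\tau=T-t$, and for $n\ge1$
\begin{gather*}
w_n=e^{(n-1)/N},\qquad a_n=w_n/N,\qquad r_n=\rho^n/N,\\
\s_n=1+w_n\tau,\qquad\Gamma_n=w_n/\s_n,\qquad\beta_n=a_n\s_n^{-7}.
\end{gather*}
For large $N$ and $t\in[0,T]$ we have $\Gamma_n\ge\frac12$, $\beta_n\le\Gamma_n/N$, and
\begin{equation}\label{par}
r_n\s_n^{100}\le\frac CN,\qquad\beta_j\le2^{|j-n|}\beta_n,\qquad\int_0^T\beta_n\,dt\le\frac1N,\qquad\sum_{1\le j<n}a_j\s_j^{-3/2}\le3\Gamma_n .
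\end{equation}
The last bound follows by comparison with $\int_0^{w_n}(1+\tau w)^{-3/2}dw\le2\Gamma_n$.

The strain which we want the $n$th layer to feel is
$$\bar A_n(t)=M_0(\tau+1/w_n)=w_nM_{\vt_n}(\s_n),\qquad\vt_n=-30\log w_n .$$
It is $\Gamma_n$ times a rotation of $D$. Since $\bar A_{n+1}=w_nM_{\vt_n}(\s_n-1+e^{-1/N})$, we have
\begin{equation}\label{incr}
\bar A_1=D+O(1/N),\qquad\bar A_{n+1}-\bar A_n=a_ng_{\vt_n}(w_n\tau)+O(a_n\s_n^{-2}/N).
\end{equation}

Let $X$ be the set of sequences $E=(E_n)_{n\ge0}$ of even vector fields, continuous from $[0,T]$ to $L^2$, such that:
\begin{itemize}
\item $E_0$ is defined on $\T$, vanishes in $B(3r_*)$, and $\|E_0(t)\|_{H^3}\le N^{-1/2}$;
\item for $n\ge1$, $E_n$ is defined on $\R^3$, is supported in $\Sigma_2$, and $\|E_n(t)\|_{H^3}\le N^{-1/2}\s_n^{-9}$.
\end{itemize}
This is a nonempty closed convex subset of the product of the spaces $C([0,T];L^2)$.

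Given $E\in X$, we define vorticities $\om^{(n)}$ recursively. We always write $u^{(n)}=\curl(-\Delta)^{-1}\om^{(n)}$ on $\T$, the mean of $\om^{(n)}$ being ignored. These fields are odd and solenoidal. The kernel $K$ of this operator differs from the kernel in $\R^3$ by a function smooth near $0$, and $|\nabla^mK(x)|\le C_m|x|^{-2-m}$ near the fundamental cube centered at $0$. We put
$$\om^{(0)}=\curl\bar v+E_0,\qquad A_n(t)=\sum_{0\le j<n}\nabla u^{(j)}(0,t).$$
Thus $\|u^{(0)}-\bar v\|_{H^4}\le CN^{-1/2}$, and each derivative of $u^{(0)}$ is bounded in $B(2r_*)$. Suppose that $A_n$ has been defined and that
\begin{equation}\label{track}
|A_n-\bar A_n|\le\e\Gamma_n\qquad\text{on }[0,T].
\end{equation}
Let $A(s)=w_n^{-1}A_n(T-s/w_n)$ for $s\le w_nT$, and $A(s)=M_{\vt_n}(1+s)$ afterwards. This defines $h_n=(\vt_n,F)\in\mathcal H$. Put $G_n(t)=G_{h_n}(w_n\tau)$ and $\Omega_n=\Omega_{h_n}$. Then $dG_n/dt=A_nG_n$, and (\ref{G1})--(\ref{G3}) hold with $\s=\s_n$. Define
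\begin{equation}\label{layer}
\om^{(n)}(r_nG_n(t)y,t)=a_nW_n(y,t),\qquad W_n=G_n\Omega_n+E_n .
\end{equation}
By (\ref{G2}) and (\ref{par}), $r_nG_nB(6R)\subset B(C/N)$, so this makes sense on $\T$. Since $\Omega_n$ is horizontal,
\begin{equation}\label{W}
\|W_n\|_{H^3}\le C\s_n^{-9},\qquad\|\om^{(n)}\|_{L^1}\le Cr_n^3\beta_n .
\end{equation}
In the coordinates of the layer we write
$$U_n(y)=r_n^{-1}G_n^{-1}u^{(n)}(r_nG_ny),\qquad P_n(y)=(\nabla u^{(n)})(r_nG_ny).$$

\begin{lemma}\label{one}
We have
\begin{align}
\|U_n\|_{H^3(B(3R))}+\|P_n\|_{H^3(B(3R))}&\le C\beta_n,\label{a}\\
\|U_n\|_{C^3(B(b))}+\|P_n\|_{C^3(B(b))}&\le C\beta_n,\label{b}\\
|P_n(0)-a_ng_{\vt_n}(w_n\tau)|&\le(\e/4+CN^{-1/2})\,a_n\s_n^{-3/2},\label{c}
\end{align}
and, whenever $r_nG_ny$ lies in the fundamental cube,
\begin{equation}\label{d}
|P_n(y)|\le C\beta_n/(1+|y|).
\end{equation}
\end{lemma}
\pf We drop the index $n$. The field $U$ is $aG^{-1}$ times the convolution of $W$ with $r^2K(rGz)$, and this kernel is bounded by $C|Gz|^{-2}$. By Young's inequality, (\ref{G2}), (\ref{G3}) and (\ref{W}), the norm of $U$ in (\ref{a}) is at most $Ca\s^{11-9-9}=C\beta$. The part of $P$ coming from the kernel in $\R^3$ is $a$ times a Fourier multiplier of $W$, with a symbol bounded independently of $G$. Since $r\|G\|\le1$, the smooth part of $K$ contributes at most $Car^3\s^{-9}$. This proves (\ref{a}). The same argument, applied to $E$ and to the smooth part of $K$, together with (\ref{design}) and the embedding $H^3\subset C^1$, gives (\ref{c}).

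For $|z|\le6R$, $|z_3|\ge1/(12R)$ and $m\le3$, (\ref{G2}) gives
\begin{equation}\label{far}
\big|\nabla_z^m[r^2K(rGz)]\big|+\big|\nabla_z^m[r^3(\nabla K)(rGz)]\big|\le C\s^{22m-18(2+m)}\le C\s^{-24}.
\end{equation}
This applies to $z=y-y'$ with $y\in B(b)$ and $y'\in\Sigma_2$, and yields (\ref{b}).

Estimate (\ref{d}) follows from (\ref{a}) if $|y|<3R$. Otherwise $|G(y-y')|\ge C^{-1}\s^{-11}|y|$ for $y'\in\Sigma_2$, and (\ref{G3}) gives
$$|P(y)|\le Ca\s^{-9}\int_{\Sigma_2}|G(y-y')|^{-3}dy'\le Ca\s^{-9+11-9}|y|^{-1}.\quad\square$$

We can now verify (\ref{track}). It holds for $n=1$ and large $N$. If it holds for all indices below $n$, then (\ref{incr}), (\ref{c}) and (\ref{par}) give
$$|A_n-\bar A_n|\le CN^{-1/2}+3(\e/4+CN^{-1/2})\Gamma_n\le\e\Gamma_n$$
for $N$ large, independently of $n$. So all the layers are defined. We put $v=\sum_{n\ge0}u^{(n)}$.

\step{(v) Interaction of the layers:}
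The matrix $Z=G_n^{-1}G_{n+1}$ satisfies $dZ/dt=\nabla U_n(0)Z$, and $Z(T)$ is a rotation. By (\ref{b}) and (\ref{par}), $\|Z^{\pm1}\|\le e^{C/N}\le2$. Writing $y_n=r_n^{-1}G_n^{-1}x$, we thus have
\begin{equation}\label{nest}
\|G_j^{-1}G_n\|\le2^{|n-j|},\qquad|y_n|\le2\rho|y_{n+1}| .
\end{equation}
Since $6\rho R\le b$, the set $\{|y_n|\le3R\}$ is contained in $\{|y_j|\le b\}$ whenever $1\le j<n$. In particular the layers have disjoint supports.

The part of the flow not accounted for by $A_n$ is described by
$$V_n(y)=r_n^{-1}G_n^{-1}\big(v(x)-A_nx\big),\qquad Y_n(y)=\nabla v(x)-A_n,\qquad x=r_nG_ny .$$
We claim that
\begin{equation}\label{VY}
\|V_n\|_{H^3(\Sigma_3)}+\|Y_n\|_{H^3(\Sigma_3)}\le C\beta_n .
\end{equation}
The contribution of $u^{(n)}$ is bounded by (\ref{a}).

Let $1\le j<n$, and put $l=\rho^{n-j}$ and $Z=G_j^{-1}G_n$. The contributions of $u^{(j)}$ to $V_n$ and $Y_n$ are
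$$l^{-1}Z^{-1}\big[U_j(lZy)-\nabla U_j(0)\,lZy\big]\qquad\text{and}\qquad P_j(lZy)-P_j(0).$$
Since $U_j(0)=0$, Taylor's formula, (\ref{b}) and (\ref{nest}) bound their $C^3$ norms by $C(8\rho)^{n-j}\beta_j\le C(16\rho)^{n-j}\beta_n$. These bounds are summable. In the same way $u^{(0)}$ contributes at most $Cr_n\|G_n^{-1}\|\|G_n\|^2\le Cr_n\s_n^{55}\le C\beta_n$.

Let $j>n$. Then $\om^{(j)}$ is supported in $\{|y_n|\le b\}$, whose vertical distance from $\Sigma_3$ is at least $1/(12R)$. By (\ref{far}) for the index $n$, and by (\ref{W}), the contributions of $u^{(j)}$ have $C^3$ norms at most
$$C\s_n^{11-24}r_n^{-3}\|\om^{(j)}\|_{L^1}\le C(2\rho^3)^{j-n}\beta_n .$$
These are summable too, and (\ref{VY}) follows. Finally, since $\sum_{n\ge1}\|\om^{(n)}\|_{L^1}\le C$ and these layers lie in $B(C/N)$, the field $v$ is bounded in $H^4(\T\setminus B(r_*))$.

\step{(vi) The fixed point:}
In the variables (\ref{layer}), the equation
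\begin{equation}\label{vort}
\partial_t\om^{(n)}+(v\cdot\nabla)\om^{(n)}=(\nabla v)\om^{(n)}
\end{equation}
reads $\partial_tW_n+(V_n\cdot\nabla)W_n=(A_n+Y_n)W_n$. Take an even cutoff $\chi$, equal to $1$ near $\Sigma_2$ and supported in the interior of $\Sigma_3$. For $n\ge1$ solve the linear problem
$$\partial_t\tilde W+\chi(V_n\cdot\nabla)\tilde W=(A_n+\chi Y_n)\tilde W,\qquad\tilde W(0)=G_n(0)\Omega_n,$$
and put $\tilde E_n=\tilde W-G_n\Omega_n$. This field is even. By (\ref{VY}) and (\ref{par}) the characteristics move by at most $C/N$, so it is supported in $\Sigma_2$. It vanishes at $t=0$ and satisfies
$$\partial_t\tilde E_n+\chi(V_n\cdot\nabla)\tilde E_n-A_n\tilde E_n=\chi Y_n(\tilde E_n+G_n\Omega_n)-\chi(V_n\cdot\nabla)G_n\Omega_n .$$
The propagator of the left side from $t'$ to $t\ge t'$ is the matrix $G_n(t)G_n(t')^{-1}$ composed with the transport by $\chi V_n$. The transport is bounded on $H^3$ by $\exp(C\int\|\chi V_n\|_{H^3}dt)\le C$. So Duhamel's formula and (\ref{G1}) give
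$$\s_n^{11}\|\tilde E_n(t)\|_{H^3}\le C\int_0^t\beta_n\s_n^{11}\big(\|\tilde E_n\|_{H^3}+\s_n^{-9}\big)\,dt' .$$
Here $\int_0^t\beta_n\s_n^2\,dt'\le N^{-1}\s_n(t)^{-4}$. By the Gronwall lemma,
\begin{equation}\label{gain}
\|\tilde E_n(t)\|_{H^3}\le CN^{-1}\s_n^{-15}.
\end{equation}

For $n=0$, solve (\ref{vort}) with the datum $\curl\bar v$, after multiplying $v$ and $\nabla v$ by an even cutoff which vanishes near $\overline{B(r_*)}$ and equals $1$ outside $B(2r_*)$. Let $\tilde E_0$ be the solution minus $\curl\bar v$. The coefficients are bounded in $H^3$ and $T=1/N$. Hence $\|\tilde E_0\|_{H^3}\le C/N$, and $\tilde E_0$ vanishes in $B(3r_*)$.

For large $N$, the map $E\mapsto\tilde E$ therefore sends $X$ into itself. For each $n$ the equation bounds $\partial_t\tilde E_n$ in $L^2$, uniformly in $E$. So the image is relatively compact, by the theorems of Rellich, Arzel\`a--Ascoli and Tychonoff.

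The map is also continuous. Indeed, let $E^i\to E$ in $X$. By induction on $n$, the corresponding $A_n$, $h_n$, $G_n$ and $\Omega_n$ converge, since $G_h$ and $\Omega_h$ are continuous in $h$. Each term of the series in step (v) then converges in $C([0,T];L^2)$, and these series converge uniformly in $E$. So the coefficients of each linear problem converge in $C([0,T];L^2)$. The solutions are bounded in $H^3\subset C^1$, and the $L^2$ estimate for their differences shows that they converge.

The Schauder--Tychonoff theorem now gives a fixed point. For it, every $\om^{(n)}$ solves (\ref{vort}), because the cutoffs equal $1$ on the supports. Each $\om^{(n)}$ is initially solenoidal with zero mean, and (\ref{vort}) preserves both properties. Hence $\curl u^{(n)}=\om^{(n)}$.

\step{(vii) Properties of the solution:}
We first locate $\nabla v$. Let $t<T$, and let $x\ne0$ lie in the fundamental cube. By (\ref{nest}), $|y_{j+1}|\ge16|y_j|$ for all $j\ge1$. Let $n\ge1$ be the first index with $|y_n|>b$. By (\ref{b}) and (\ref{d}),
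\begin{align*}
|\nabla u^{(j)}(x)-\nabla u^{(j)}(0)|&\le C\,16^{-(n-j)}\beta_j&&(1\le j<n),\\
|\nabla u^{(j)}(x)|&\le C\,16^{-(j-n)}\beta_j&&(j\ge n).
\end{align*}
The sum of the right sides is at most $C\beta_n\le C\Gamma_n/N$. If $n=1$, we conclude that
$$|\nabla v(x)-\nabla\bar v(x)|\le CN^{-1/2}.$$
If $n\ge2$, then $|x|\le C/N$, so $|\nabla u^{(0)}(x)-A_1|\le C/N$, and (\ref{track}) gives
$$|\nabla v(x)-\bar A_n|\le(\e+C/N)\Gamma_n\le2\e\Gamma_n .$$
We now fix $N$. By (\ref{bg}) and the choice of $\e$, in both cases $\nabla v(x)/\Gamma_n$ lies in a fixed compact subset of $\mathcal C$. Since $\frac12\le\Gamma_n\le1/\tau$, we obtain (a) and the bound $|\nabla v|\le C/\tau$ for $x\neq0$. From here on constants may depend on $N$.

Next let $t\le T'<T$, so that $\s_n$ is comparable to $w_n$. By (\ref{W}) and (\ref{G2}),
$$\|\om^{(n)}\|_{L^\infty}\le C_{T'}w_n^{-8},\qquad\|\nabla\om^{(n)}\|_{L^\infty}\le C_{T'}w_n^3\rho^{-n}.$$
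Choose $\alpha>0$ with $\alpha N\log(1/\rho)<8-11\alpha$. By interpolation, $\om=\sum\om^{(n)}$ converges in $C([0,T'];C^\alpha)$. Hence $v\in C([0,T);C^{1,\alpha})$, and the pointwise bounds above extend to $x=0$. Summing (\ref{vort}), we see that $\om=\curl v$ solves the vorticity equation. Since $v$ has zero mean, it solves (\ref{euler}). At $t=0$ the layers are smooth and accumulate only at the origin, so $v_0$ is smooth elsewhere.

The bounds $\|\om^{(n)}\|_{L^2}\le Ca_nr_n^{3/2}$ are summable. Together with (a) and Theorem \ref{thA}, this proves (b).

It remains to prove the lower bounds in (c). Given $t<T$, choose $n$ with $\frac12\le w_n\tau\le1$. Then $|g_{\vt_n}(w_n\tau)|\ge5$, and (\ref{c}) gives $|P_n(0)|\ge a_n$. The support of $\om^{(n)}$ has measure at most $Cr_n^3$, lies at distance at least $r_n/C$ from the origin, and does not meet the other layers. Therefore, for $1\le q\le\infty$,
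$$a_n\le|P_n(0)|\le Cr_n^{-3}\|\om^{(n)}\|_{L^1}\le Cr_n^{-3/q}\|\om(t)\|_{L^q}.$$
For $q=\infty$ this gives $\|\om(t)\|_{L^\infty}\ge c/\tau$. For $q>3N\log(1/\rho)$ we have $a_nr_n^{3/q}\to\infty$, and $n\to\infty$ as $t\to T$. This completes the proof. $\square$

\end{document}
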